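\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\ext}{\textnormal{ext}}

\title{\bf A short proof of the Casorati-Weierstrass Theorem\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010, C. Stoppato classified the singularities of slice regular quaternionic functions and showed that such a function has dense image in every axially symmetric neighborhood of an essential singularity. Her proof rests on the noncommutative algebra of regular functions: their products, their zeros and their quotients.
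This article derives the same theorem directly from the definition of regularity. The argument uses one $2\times2$ determinant, the complex identity theorem and Riemann's theorem on removable singularities. Short proofs of the Laurent expansion and of the factorization of poles are included as well.
\end{abstract}


\section{Introduction}

We write $\hh$ for the skew field of quaternions, $|\cdot|$ for its Euclidean norm and $\s=\{q\in\hh : q^2=-1\}$ for the sphere of its imaginary units. Each $I\in\s$ determines a copy $\cc_I=\rr+I\rr$ of the complex field, and these planes cover $\hh$.

The oldest well-developed function theory over $\hh$ is Fueter's, surveyed in \cite{sudbery}; it excludes the powers of the variable. Building on an idea of Cullen \cite{cullen}, Gentili and Struppa \cite{advances} studied a different class, which contains all polynomials $\sum q^na_n$.

\begin{definition}
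A $C^1$ function $h$ from an open subset of $\cc_I$ to $\hh$ is \emph{holomorphic} if
$$(\partial_x+I\partial_y)\,h(x+Iy)=0.$$
A function $f$ from an open set $\Omega\subseteq\hh$ to $\hh$ is \emph{(slice) regular} if its restriction $f_I$ to $\Omega_I=\Omega\cap\cc_I$ is holomorphic for each $I\in\s$.
\end{definition}

The domains suited to these functions were singled out by Colombo, Gentili, Sabadini and Struppa in \cite{extension}.

\begin{definition}
A subset of $\hh$ is \emph{symmetric} if it is a union of sets $x+y\s$ with $x,y\in\rr$. A \emph{slice domain} is a domain $\Omega\subseteq\hh$ that meets $\rr$ and whose slices $\Omega_I$ are all connected.
\end{definition}

In \cite{singularities}, Stoppato expanded regular functions into Laurent series, divided their singularities into poles and essential singularities (see Definition \ref{classification}) and factored out the poles. Her study culminates in the next result, whose case $p=0$ she had obtained in \cite{moebius}.

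\begin{theorem}[Casorati-Weierstrass]\label{main}
Suppose that $f$ is regular on a symmetric slice domain $\Omega$ and has an essential singularity at $p\in\hh$. Then $f(\Omega\cap U)$ is dense in $\hh$ for every symmetric neighborhood $U$ of $p$.
\end{theorem}

The proof in \cite{singularities} follows the complex model: if $f$ stays away from a value $v$, one inverts $f-v$. Since the pointwise inverse is not regular, this takes considerable preparation. One constructs the $*$-product, the conjugate $f^c$, the symmetrization $f^s$ and the reciprocal $f^{-*}$; one compares the zeros of $f,f^c$ and $f^s$; one relates the values of $f^{-*}$ to those of $f$ through the change of variable $q\mapsto f^c(q)^{-1}qf^c(q)$; and one shows that $*$-quotients only have poles. To our knowledge, the later treatments, such as the monograph \cite{book} and the extension to octonions in \cite{division}, also pass through the reciprocal. At a real singularity, density follows as well from the Big Picard Theorem of Bisi and Winkelmann \cite{picard}, which depends on Noguchi's results on holomorphic curves in semi-abelian varieties.

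The purpose of this article is to prove Theorem \ref{main} with none of these tools. If $|f|\geq1$ in a symmetric neighborhood of $p\in\cc_I$, we exhibit a $2\times2$ determinant $D$ which is an ordinary holomorphic function and satisfies
$$1\leq|f(z)|\leq|D(z)|$$
for $z\in\cc_I$ near $p$. Being bounded below, $D$ has at worst a pole at $p$; being dominated by $D$, so does $f$. The second inequality is the rule ``area equals base times height'': the base is $|f(z)|$, and the height is at least the modulus of another value of $f$.

The objects involved have known counterparts. The functions $uf(u^{-1}zu)$ that we use are instances of the product formula of \cite{zeros,extension}, and their linear dependence on $u$ is a form of the Representation Formula of \cite{extension}. The determinant $D$ turns out to be the restriction of $f^s$ to $\cc_I$. In the language of stem functions, Bisi and Winkelmann \cite{picard} used the zeros of this scalar function to detect the values that $f$ attains. Closest to our estimate is a recent lemma of Hu and Luan \cite[Lemma 2.4]{huluan}, proven for the purposes of Nevanlinna theory: the extrema of $|f|$ on a sphere $x+y\s$ are the singular values of a matrix representing the stem function, and their product is $|f^s|$. The inequality $|f|\leq|D|$ could also be read off from that lemma. Our contribution is to reach it straight from the definition, with no stem functions and no computation of extrema, and to observe that it settles Theorem \ref{main}.

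Section \ref{sec:prerequisites} lists the facts we need from complex analysis and recalls the classification of singularities.

Sections \ref{sec:laurent} and \ref{sec:poles} treat the other two principal results of \cite{singularities}, the Laurent expansion and the factorization of poles. Here we keep Stoppato's idea of working on one slice and then extending, and we only shorten its execution. The expansion needs no estimate of the powers $(q-p)^{*n}$. The factorization is obtained globally at once, without constructing a neighborhood along a path and without the division ring of semiregular functions. We also amend the nonvanishing clause in its statement.

Theorem \ref{main} is proven in Section \ref{sec:casorati}, which is independent of Sections \ref{sec:laurent} and \ref{sec:poles} and can be read right after Section \ref{sec:prerequisites}.


\section{Prerequisites}\label{sec:prerequisites}

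Fix orthogonal units $I,J\in\s$. Every quaternion can be uniquely written as $a=a_1+a_2J$ with $a_1,a_2\in\cc_I$, and $|a|^2=|a_1|^2+|a_2|^2$. Letting $\cc_I$ act by left multiplication, we thus identify $\hh$ with the Hermitian space $\cc_I^2$. A function $h=F+GJ$ is holomorphic exactly when its components $F,G$ are holomorphic in the usual sense (this is the Splitting Lemma of \cite{advances}). In particular, holomorphy is preserved under left multiplication by $\cc_I$-valued holomorphic functions. Three classical theorems apply componentwise.

\begin{enumerate}
\item \emph{Identity theorem.} On a domain of $\cc_I$ that meets $\rr$, a holomorphic function is determined by its values at the real points. Hence the same is true of a regular function on a slice domain.
\item \emph{Riemann's theorem.} A bounded holomorphic function on a punctured disc extends holomorphically to the center.
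\item \emph{Laurent's theorem.} A holomorphic function on an annulus centered at $p\in\cc_I$ has a unique expansion $\sum_{n\in\zz}(z-p)^na_n$ with $a_n\in\hh$.
\end{enumerate}

\begin{definition}\label{classification}
Let $f$ be regular on a symmetric slice domain $\Omega$. A point $p\in\cc_I$ is a \emph{singularity} of $f$ if $\Omega_I$ contains a punctured disc centered at $p$. Write $f_I(z)=\sum_{n\in\zz}(z-p)^na_n$ in that disc. If there is an $m\geq0$ such that $a_n=0$ for all $n<-m$, then $p$ is a \emph{pole} and the least such $m$ is its \emph{order} $ord_f(p)$. Otherwise, $p$ is an \emph{essential singularity}.
\end{definition}

These are the notions of \cite{singularities}. There, one requires a set $\Sigma(p,0,R)$ to lie in $\Omega$ and one takes the $a_n$ from a series $\sum(q-p)^{*n}a_n$; both are recalled in the next Section. For small $R$, that set is a punctured disc in $\cc_I$ if $p\notin\rr$, and a punctured ball if $p\in\rr$. On $\cc_I$, that series is $\sum(z-p)^na_n$. Thus the singularities and the coefficients are the same.


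\section{Laurent expansions}\label{sec:laurent}

We start from the extension formula of \cite{extension}, with a proof for completeness.

\begin{lemma}\label{extensionlemma}
Let $W\subseteq\hh$ be a symmetric open set such that each connected component of $W_I$ meets $\rr$. Every holomorphic $h:W_I\to\hh$ has exactly one regular extension to $W$, namely
\begin{equation}\label{extformula}
\ext(h)(x+Ky)=\frac{1-KI}{2}\,h(x+Iy)+\frac{1+KI}{2}\,h(x-Iy),\qquad K\in\s.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is unchanged when $(K,y)$ is replaced by $(-K,-y)$, and it equals $h(x+Iy)$ if $y=0$ or $K=I$. So it defines an extension of $h$. Since $K(1\mp KI)=\pm(1\mp KI)I$, both summands are annihilated by $\partial_x+K\partial_y$. Uniqueness follows from the identity theorem, applied in each component of each slice.
\end{proof}

The $*$-operations of \cite{extension} are needed only in order to read the next two theorems. For regular $f,g$ on a symmetric slice domain, $f*g$ is the regular function that equals $fg$ at the real points. For $f\not\equiv0$, the reciprocal $f^{-*}$ is defined outside the sets $x+y\s$ that contain a zero of $f$, and it is the regular function that equals $f^{-1}$ at the real points. By the identity theorem, these properties characterize the two operations. In particular, for $p\in\cc_I$ and $n\in\zz$, the $n$th $*$-power of $q-p$ is
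$$(q-p)^{*n}=\ext\big((z-p)^n\big)$$
outside the sphere through $p$. At all points of $\cc_I\setminus\{p\}$, the symbol $(q-p)^{*n}$ stands for $(q-p)^n$.

For $0\leq R_1<R_2\leq+\infty$, the set $\Sigma(p,R_1,R_2)$ of \cite{singularities} is the union $A\cup W$, where
$$A=\{z\in\cc_I : R_1<|z-p|<R_2\},\qquad W=\{x+Ky : K\in\s,\ x+Iy\in A,\ x-Iy\in A\}.$$

\begin{theorem}\label{laurent}
Let $f$ be regular on a domain containing $\Sigma(p,R_1,R_2)$ and let $a_n$ be the Laurent coefficients of $f_I$ in $A$. Then $f(q)=\sum_{n\in\zz}(q-p)^{*n}a_n$ for all $q\in\Sigma(p,R_1,R_2)$.
\end{theorem}

\begin{proof}
In $A$, this is Laurent's theorem. If Lemma \ref{extensionlemma} applies to $W$, then $f=\ext(f_I)$ in $W$, and it suffices to substitute the expansions of $f(x+Iy)$ and $f(x-Iy)$ into (\ref{extformula}).

It remains to join any $z=x+Iy\in W_I$ to $\rr$ within $W_I$. We may assume that $p=a+Ib$ with $b\geq0$, and that $y\geq0$. Since $|\bar z-p|^2=|z-p|^2+4by$, in this half-plane $W_I$ is described by the inequalities $|z-p|>R_1$ and $|\bar z-p|<R_2$. Both persist while $z$ moves downward along its circle centered at $p$. If the lowest point of the circle lies above $\rr$, they also persist while $z$ descends vertically from there to $\rr$.
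\end{proof}

For real $p$, Theorem \ref{laurent} also shows that the coefficients in Definition \ref{classification} do not depend on $I$.


\section{Poles and quotients}\label{sec:poles}

The counterparts of meromorphic functions are defined in \cite{singularities} as follows.

\begin{definition}
Let $\Omega'\subseteq\Omega$ be symmetric slice domains. A regular function on $\Omega'$ is \emph{semiregular} in $\Omega$ if it has a pole, possibly of order $0$, at each point of $\Omega\setminus\Omega'$.
\end{definition}

\begin{theorem}\label{factorization}
Let $f$ be regular on $\Omega'$ and semiregular in $\Omega$. Let $p=x+Iy\in\Omega$ and $S=x+y\s$, and suppose $m=ord_f(p)\leq n=ord_f(\bar p)$. Then $U=\Omega'\cup S$ is a symmetric slice domain, and there is exactly one regular $g:U\to\hh$ such that
\begin{equation}\label{poleformula}
f(q)=\left[(q-p)^{*m}*(q-\bar p)^{*n}\right]^{-*}*g(q)=\left[(q-x)^2+y^2\right]^{-n}(q-p)^{*(n-m)}*g(q)
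\end{equation}
in $U\setminus S$. The function $g$ is semiregular in $\Omega$. If $p\notin\rr$, then $g(p)\neq0$ when $m>0$, and $g(\bar p)\neq0$ when $n>0$.
\end{theorem}

\begin{proof}
The domain $\Omega'_I$ contains punctured discs centered at $p$ and $\bar p$. Hence $U_I=\Omega'_I\cup\{p,\bar p\}$ is a domain, and both $U$ and $U\setminus S$ are symmetric slice domains. If $P(z)=(z-p)^m(z-\bar p)^n$, then $Pf_I$ extends holomorphically to $U_I$ and we set $g=\ext(Pf_I)$.

The three members of (\ref{poleformula}) are regular in $U\setminus S$, so (\ref{poleformula}) holds if and only if it holds at the real points $t\in U\setminus S$. Since $(t-x)^2+y^2=(t-p)(t-\bar p)$, at these points it reduces to $f(t)=P(t)^{-1}g(t)$. This is true of our $g$ and, by the identity theorem, of no other regular function on $U$.

At the points of $\Omega_I\setminus U_I$, the function $g_I=Pf_I$ grows at most like a negative power of the distance. By (\ref{extformula}) the same is true on every other slice, so $g$ is semiregular by Riemann's theorem. Finally, $g(p)=(p-\bar p)^na_{-m}$, where the Laurent coefficient $a_{-m}$ of $f_I$ at $p$ is nonzero if $m>0$. The point $\bar p$ is treated in the same way.
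\end{proof}

The arXiv version of \cite{singularities} states that $n>0$ alone makes both $g(p)$ and $g(\bar p)$ nonzero. The next Example shows that our provisos are needed, whichever $U$ is chosen.

\begin{example}
For $f(q)=(q+I)^{-*}*(q-I)$ and $p=I$, we have $m=0$, $n=1$ and $g(q)=q-I$. For $f(q)=q^{-1}$ and $p=0$, we have $m=n=1$ and $g(q)=q$. In both cases $g(p)=0$.
\end{example}


\section{Casorati-Weierstrass Theorem}\label{sec:casorati}

Let $f$ be regular on a symmetric slice domain $\Omega$, and identify $\hh$ with $\cc_I^2$ by means of orthogonal units $I,J\in\s$, as in Section \ref{sec:prerequisites}. We bring the values of $f$ on the other slices back to $\Omega_I$ by setting, for each quaternion $u\neq0$,
$$\varphi_u(z)=u\,f(u^{-1}zu),\qquad z\in\Omega_I.$$
This makes sense because $u^{-1}(x+Iy)u=x+Ky$ with $K=u^{-1}Iu\in\s$. Note that $\varphi_1=f_I$.

\begin{lemma}\label{linearity}
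Each $\varphi_u$ is holomorphic, and $\varphi_{\alpha+J}=\alpha\varphi_1+\varphi_J$ for all $\alpha\in\cc_I$.
\end{lemma}

\begin{proof}
From $Iu=uK$ we get $(\partial_x+I\partial_y)\varphi_u(x+Iy)=u\,(\partial_x+K\partial_y)f(x+Ky)=0$. Thus both sides of the stated equality are holomorphic in $\Omega_I$. At the real points both equal $(\alpha+J)f$, so they coincide by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $I$ with $p\in\cc_I$. If $f(\Omega\cap U)$ is not dense, then $|f-v|\geq\varepsilon$ in $\Omega\cap U$ for some $v\in\hh$ and $\varepsilon>0$. The singularity remains essential when $f$ is replaced by $(f-v)/\varepsilon$, so we may assume that $|f|\geq1$ in $\Omega\cap U$. Let $\Delta\subseteq\Omega_I\cap U$ be a punctured disc centered at $p$. Since $\Omega\cap U$ is symmetric, $|\varphi_u|\geq|u|$ in $\Delta$ for all $u\neq0$. Consider the holomorphic function
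$$D=\det(\varphi_1,\varphi_J):\Delta\to\cc_I.$$

Given $z\in\Delta$, choose $\alpha\in\cc_I$ so that the vector $\alpha\varphi_1(z)+\varphi_J(z)$ is orthogonal to $\varphi_1(z)$ in the Hermitian space $\cc_I^2$. By Lemma \ref{linearity}, this vector is $\varphi_{\alpha+J}(z)$. Putting it in place of $\varphi_J(z)$ does not change the determinant, and the modulus of the determinant of two orthogonal vectors is the product of their lengths. Therefore
$$|D(z)|=|\varphi_1(z)|\,|\varphi_{\alpha+J}(z)|\geq|f(z)|\,|\alpha+J|\geq|f(z)|\geq1.$$

Hence $D^{-1}f_I$ and $D^{-1}$ are bounded holomorphic functions on $\Delta$. By Riemann's theorem, both extend holomorphically to $p$, where the second vanishes to at most finite order. Their quotient $f_I$ then has a pole, possibly of order $0$, at $p$. This contradicts the hypothesis.
\end{proof}

The next Remark, which the proof does not use, makes the link with earlier work explicit.

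\begin{remark}
If $f_I=F+GJ$, then $\varphi_J(z)=Jf(\bar z)=-\overline{G(\bar z)}+\overline{F(\bar z)}J$. Hence
$$D(z)=F(z)\overline{F(\bar z)}+G(z)\overline{G(\bar z)},$$
which is the expression of the symmetrization $f^s$ on $\Omega_I$.
\end{remark}

Balls centered on the real axis are symmetric, and they remain slice domains when the center is removed. As in \cite{singularities}, the symmetry assumption on $U$ can therefore be dropped at real points.

\begin{corollary}
Let $B\subseteq\hh$ be an open ball centered at $p\in\rr$ and let $f$ be regular on $B\setminus\{p\}$, with an essential singularity at $p$. Then $f(U\setminus\{p\})$ is dense in $\hh$ for every neighborhood $U\subseteq B$ of $p$.
\end{corollary}


\end{document}
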